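\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[subnum]{cases}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\ins}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Bottleneck Non-crossing Matchings of Points in Convex Position in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bottleneck non-crossing matching of a planar point set pairs up all the points by disjoint line segments, with the longest segment as short as possible. We give a deterministic algorithm that finds such a matching for the $n$ vertices of a convex polygon in $O(n)$ time. This is optimal, and the best previous bound was $O(n^2)$. If the points are in convex position but are given in arbitrary order, the algorithm takes $O(n\log n)$ time, which we show to be optimal for algebraic decision trees.
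\end{abstract}

\section{Introduction}

Let $P$ be a planar set of $n$ points, with $n$ even. By a \emph{matching} of $P$ we always mean a partition of $P$ into pairs such that the line segments joining the pairs are disjoint. The \emph{value} of a matching is the length of its longest segment, and a matching of the smallest possible value is a \emph{bottleneck matching}. We determine the time needed to find one when $P$ is in convex position.

\subsection{Related work}

When crossings are permitted, the bottleneck problem is solvable in polynomial time for every point set. Katz and Sharir~\cite{KS} solve it in $O(n^{\omega/2}\log n)$ time, where $\omega$ is the exponent of matrix multiplication. Without crossings the problem is NP-hard, as shown by Abu-Affash, Carmi, Katz and Trabelsi~\cite{ACKT}, who also gave an $O(n^3)$-time dynamic program for points in convex position.

Savi\'c and Stojakovi\'c~\cite{SS} reduced the time for convex position to $O(n^2)$. Their bound is the one listed by Mantas, Savi\'c and Schrezenmaier in a later study of several optimization criteria~\cite{MSS}, and we know of no improvement on it. Linear time was known for points lying on a circle~\cite{SSb,MSS}.

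In the bichromatic version, red points have to be matched to blue points. For convex position, the cubic algorithms of Biniaz, Maheshwari and Smid~\cite{BMS} and of Carlsson, Armbruster, Bellam and Saladi~\cite{CABS} were improved to a quadratic one in~\cite{SSb}. We do not treat this version here.

If the total length is minimized instead of the largest length, Marcotte and Suri~\cite{MS} match the vertices of a convex polygon in $O(n\log n)$ time. They make use of the matrix searching technique of Aggarwal, Klawe, Moran, Shor and Wilber~\cite{SMAWK}, and so do we.

\subsection{Points in convex position and our results}

From now on $P$ consists of the vertices $v_0,\ldots,v_{n-1}$ of a strictly convex polygon, in counterclockwise order, and $n\ge 4$. We identify a vertex with its index and write $|ij|$ for the distance between $v_i$ and $v_j$. The \emph{interval} $[i,j]$ is the set $\{i,i+1,\ldots,j\}$, taken modulo $n$. A pair of consecutive vertices is an \emph{edge}, and any other pair is a \emph{diagonal}. The two \emph{sides} of a diagonal $(i,j)$ are $[i,j]$ and $[j,i]$. If a diagonal belongs to a matching, then each of its sides is matched within itself, so $i$ and $j$ have different parities. We denote the value of a bottleneck matching by $\lambda$, and we work in the usual real RAM model.

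Our main result, Theorem~\ref{thm:main}, is that $\lambda$ and a bottleneck matching can be computed deterministically in $O(n)$ time. This is optimal, as the output has linear size. Theorem~\ref{thm:unordered} shows that the complexity becomes $\Theta(n\log n)$ if the cyclic order is not given.

We build on three ideas from~\cite{SS}: a bottleneck matching with the fewest diagonals has at most three sequences of nested diagonals, called cascades; a single cascade can be optimized by dynamic programming; and the search for three cascades can be restricted by means of a linear set of candidate diagonals. In~\cite{SS} the candidates are guaranteed to include just one diagonal of an optimal solution, and they are read off from a table of quadratic size. We construct, directly from the geometry, a linear set of candidates that includes \emph{every} diagonal of some bottleneck matching. Moreover, this set splits into a constant number of nested families, which lets us carry out the rest of the computation in linear time. The constants in our construction are large, and we have not tried to optimize them.

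\section{Structure of a lightest bottleneck matching}
\label{sec:structure}

We single out one bottleneck matching, and then describe it more and more precisely. Give every edge the weight $(0,0,0)$, and every diagonal $(i,j)$, where $0\le i,j<n$, the weight $(1,|ij|,i+j)$. Weights are added coordinatewise and compared lexicographically. Let $M$ be a bottleneck matching of the smallest total weight. Thus no matching of value at most $\lambda$ is lighter than $M$, and in particular none has fewer diagonals.

We say that a vertex $b$ \emph{prefers} $t$ to $a$ if $|tb|<|ab|$, or if $|tb|=|ab|$ and $t<a$. If this holds and $(a,b)$ is a diagonal, then $(t,b)$ is lighter than $(a,b)$.

We will repeatedly use the following observation. If $i$ and $j$ are endpoints of diagonals of $M$, and no vertex between them in $[i,j]$ is such an endpoint, then the vertices between them are matched by the edges $(i+1,i+2),\ldots,(j-2,j-1)$. In particular, their number is even.

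\subsection{Cascades}

The first two lemmas are due to Savi\'c and Stojakovi\'c~\cite[Lemmas 1 and 2]{SS}. We include the short proofs, since we need the statements for our particular matching $M$. The \emph{turning angle} of $[i,j]$ is the sum of the exterior angles of the polygon at $i+1,\ldots,j-1$.

\begin{lemma}
\label{lem:flat}
If $[i,j]$ has turning angle at most $\pi/2$, then $|kl|\le|ij|$ for all $k,l\in[i,j]$, and $(i,j)$ is not a diagonal of $M$.
\end{lemma}
\begin{proof}
The vector $v_j-v_i$ is the sum of the edge vectors along $[i,j]$. These have pairwise non-negative inner products, so omitting some of them cannot make the sum longer. This gives the first claim. If $(i,j)$ were a diagonal of $M$, we could rematch $[i,j]$ by $(i,i+1),\ldots,(j-1,j)$, and obtain a matching of value at most $\lambda$ with fewer diagonals.
\end{proof}

The diagonals of $M$ cut the polygon into \emph{regions}. These are the nodes of a tree in which two regions are adjacent if they share a diagonal.

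\begin{lemma}
\label{lem:three}
The tree of regions has at most three leaves.
\end{lemma}
\begin{proof}
Four leaves would give four pairwise disjoint intervals, each a side of a diagonal of $M$. By Lemma~\ref{lem:flat} their turning angles would add up to more than $2\pi$.
\end{proof}

If the tree has a node of degree three, we take it as the \emph{root}. Otherwise the tree is a path, possibly with a single node, and we take an end of the path as the root. The \emph{far side} of a diagonal of $M$ is its side facing away from the root. The root is bounded by zero, one or three diagonals, whose far sides are pairwise disjoint. Every other region has at most one child, so the far sides contained in any given far side are totally ordered by inclusion.

\subsection{Angles and arcs}

Let $\theta(i,j)\in[0,2\pi)$ be the polar angle of $v_j-v_i$. The polygon is in \emph{standard position} if $v_0$ is its lowest vertex, the left one in case of a tie. We assume that the input is labeled in this way, so that $\theta(i,i+1)$ increases with $i$ for $0\le i<n$.

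\begin{lemma}
\label{lem:angles}
Let the polygon be in standard position, and let $0\le i<j<k<n$. Then $\theta(i,j)<\theta(i,k)<\theta(j,k)$, and the angles of the triangle $v_iv_jv_k$ at $v_i$ and at $v_k$ are $\theta(i,k)-\theta(i,j)$ and $\theta(j,k)-\theta(i,k)$, respectively. Furthermore,
\begin{equation}
\label{eq:sign}
|jk|-|ik| \quad\text{has the same sign as}\quad \theta(i,k)+\theta(j,k)-2\theta(i,j)-\pi .
\end{equation}
\end{lemma}
\begin{proof}
The triangle is oriented counterclockwise. Rotating the direction of $v_j-v_i$ counterclockwise by the angle at $v_i$, and then by the angle at $v_k$, gives the directions of $v_k-v_i$ and $v_k-v_j$. The total rotation is less than $\pi$. If it reached the polar angle $2\pi$, then $v_j$ would be strictly lower than $v_i$ and not higher than $v_k$. This is impossible, because once the heights of $v_0,\ldots,v_{n-1}$ start decreasing, they keep decreasing strictly. This proves the first claims. Finally, $|jk|-|ik|$ has the sign of the angle at $v_i$ minus the angle at $v_j$, and the latter angle is $\pi-\theta(j,k)+\theta(i,j)$.
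\end{proof}

Put $\eps=\pi/48$, and group the vertices $i$ by the value of $\lfloor\theta(i,i+1)/\eps\rfloor$. We call the non-empty groups \emph{arcs}. There are at most $96$ arcs, each is an interval, and the directions of the edges within one arc differ by at most $\eps$. By Lemma~\ref{lem:flat},
\begin{equation}
\label{eq:arcs}
\text{every diagonal of $M$ joins two different arcs.}
\end{equation}

To study an arc $A$ with at least two vertices, it is convenient to rotate the plane so that the first edge of $A$ has polar angle $0$, and to relabel the vertices starting from the first vertex of $A$. We call this the \emph{frame of $A$}. In this frame the polygon is again in standard position, the vertices outside $A$ have larger indices than those in $A$, and
\[
0\le\theta(x,y)\le\eps\qquad\text{for all } x<y \text{ in } A .
\]
We also allow the plane to be reflected beforehand, which reverses the order of the vertices. Weights and preferences always remain those defined by the original labels.

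\subsection{Moving an endpoint of a diagonal}

Suppose that a diagonal $(a,b)$ of $M$ would become lighter if we moved $a$ forward along its arc. Two things can prevent the move: an edge longer than $\lambda$, or an endpoint of another diagonal. The next lemma, which is the heart of the paper, rules out the second possibility unless the move goes well past the point where the diagonal is perpendicular to the arc. Roughly speaking, the obstructing diagonal could then be improved itself.

\begin{lemma}
\label{lem:move}
Let $(a,b)$ be a diagonal of $M$, and let $t$ be a vertex in the same arc $A$ as $a$, with $t-a$ even, such that $b$ prefers $t$ to $a$. Suppose that, in the frame of $A$, we have $a<t$ and $\theta(t,b)\le\pi/2+2\eps$. Then $|at|>\lambda$.
\end{lemma}
\begin{proof}
Assume that $|at|\le\lambda$. By Lemma~\ref{lem:flat}, all edges in $[a,t]$ have length at most $\lambda$. We also have $|tb|\le|ab|\le\lambda$, and $b>t$ by~\eqref{eq:arcs}. We first extract two inequalities from the minimality of $M$, and then show that they are geometrically incompatible.

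\medskip\noindent\emph{Exchanges.}
Let $a'$ be the first endpoint of a diagonal of $M$ after $a$. Then $a'-a$ is odd, so $a'\ne t$. If $a'>t$, we can replace
\[
(a,b),(a+1,a+2),\ldots,(t-1,t)\quad\text{by}\quad(a,a+1),\ldots,(t-2,t-1),(t,b).
\]
This gives a lighter matching of value at most $\lambda$, which is impossible. Hence $a'<t$. Let $b'$ be the partner of $a'$ in $M$. By~\eqref{eq:arcs}, and as $M$ has no crossings,
\[
a<a'<t<b'<b .
\]
We can replace $(a,b)$, $(a',b')$ and the edges of $M$ between $a$ and $a'$ by $(a,a+1),\ldots,(a'-1,a')$ and $(b',b)$. No crossing arises, and the number of diagonals drops. The new edges in $[a,a']$ have length at most $\lambda$, so
\begin{equation}
\label{eq:long}
|b'b|>\lambda .
\end{equation}
Next, let $z$ be the partner of $a'+1$ in $M$. Since $a'+1\le t<b'$, we have $a'+1<z<b'$. Replacing $(a',b')$ and $(a'+1,z)$ by $(a',a'+1)$ and $(z,b')$ creates no crossing either. If $|zb'|<|a'b'|$, the result is lighter than $M$ and has value at most $\lambda$. Therefore
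\begin{equation}
\label{eq:z}
|zb'|\ge|a'b'| .
\end{equation}

\medskip\noindent\emph{The segment $v_tv_{b'}$ is close in direction to the arc.}
By Lemma~\ref{lem:angles}, both $\theta(a',b)$ and $\theta(t,b')$ lie strictly between $\theta(a',b')$ and $\theta(t,b)$. We claim that $|tb'|<|a'b'|$. Otherwise~\eqref{eq:sign} gives $\theta(a',b')+\theta(t,b')\ge\pi$, and so $\theta(a',b')>\pi/2-2\eps$. The four polar angles just mentioned then lie in a range of length less than $4\eps$, whence
\[
\angle v_{b'}v_{a'}v_b<4\eps\quad\text{and}\quad\angle v_{b'}v_tv_b<4\eps .
\]
Using $\theta(a',b)<\theta(t,b)$, and then $|a'b'|\le\lambda<|b'b|$, we get
\[
\angle v_tv_bv_{b'}<\angle v_{a'}v_bv_{b'}<\angle v_{b'}v_{a'}v_b<4\eps .
\]
Thus the triangle $v_tv_{b'}v_b$ is obtuse at $v_{b'}$, and $|b'b|<|tb|\le\lambda$, contrary to~\eqref{eq:long}. This proves the claim.

Now $|tb'|$ and $|tb|$ are both at most $\lambda$, so by~\eqref{eq:long} the angle of the triangle $v_tv_{b'}v_b$ at $v_t$ exceeds $\pi/3$. This angle equals $\theta(t,b)-\theta(t,b')$, and hence
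\begin{equation}
\label{eq:shallow}
\theta(a',b')<\theta(t,b')<\pi/6+2\eps<\pi/4 .
\end{equation}

\medskip\noindent\emph{The vertex $z$ is too far from $a'$.}
From~\eqref{eq:z} and~\eqref{eq:sign} we obtain $\theta(a',b')+\theta(z,b')\ge\pi$. Together with~\eqref{eq:shallow} this gives $\theta(b',b)>\theta(z,b')>5\pi/6-2\eps$, and therefore
\[
\angle v_tv_bv_{b'}=\theta(b',b)-\theta(t,b)>\pi/3-4\eps=\pi/4 .
\]
So the distance from $v_{b'}$ to the ray from $v_b$ through $v_t$ is greater than $|b'b|/\sqrt2$. In particular, $|tb'|>\lambda/\sqrt2$. By~\eqref{eq:shallow}, the vectors $v_t-v_{a'}$ and $v_{b'}-v_t$ form an angle smaller than $\pi/4$. Projecting their sum onto the second of them, we get
\[
|a'b'|\ge|tb'|+\frac{|a't|}{\sqrt2}>\frac{\lambda+|a't|}{\sqrt2}.
\]
The angle $\alpha$ of the triangle $v_{a'}v_zv_{b'}$ at $v_{a'}$ equals $\theta(a',b')-\theta(a',z)$, so $\alpha<\pi/4$. By the law of cosines, \eqref{eq:z} is equivalent to $|a'z|\ge2|a'b'|\cos\alpha$. Consequently,
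\[
|a'z|>\sqrt2\,|a'b'|>\lambda+|a't| .
\]
However, the edge $(a',a'+1)$ has length at most $|a't|$ by Lemma~\ref{lem:flat}, and the pair $(a'+1,z)$ belongs to $M$. The triangle inequality gives $|a'z|\le|a't|+\lambda$, a contradiction.
\end{proof}

We can now locate one endpoint of a diagonal from the other, in terms that do not involve $\lambda$.

\begin{lemma}
\label{lem:locate}
Let $(a,b)$ be a diagonal of $M$. Let $X$ be the set of vertices in the arc of $a$ that have the same parity as $a$, and let $c$ be the vertex of $X$ that $b$ prefers to all others. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $a\in\{c-2,c,c+2\}$;
\item[(ii)] there is $m\in\{a-2,a+2\}\cap X$ with $\angle v_av_bv_m>\pi/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i) fails. We work in the frame of the arc of $a$, reflected if necessary so that $c\ge a+4$. Put $m=a+2$. Then $m\in X$ and $a<m<c<b$. Since $|cb|\le|mb|$, \eqref{eq:sign} gives
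\begin{equation}
\label{eq:mc}
\theta(m,b)+\theta(c,b)\le\pi+2\eps .
\end{equation}

Assume first that $|mb|\ge|ab|$. Then $\theta(a,b)+\theta(m,b)\ge\pi$ by~\eqref{eq:sign}, so $\theta(m,b)>\pi/2$. Combining these inequalities with~\eqref{eq:mc}, we get
\[
\theta(c,b)<\pi/2+2\eps\quad\text{and}\quad\angle v_av_bv_c=\theta(c,b)-\theta(a,b)\le2\eps<\pi/3 .
\]
The second inequality implies $|ac|\le\max\{|ab|,|cb|\}\le\lambda$. This contradicts Lemma~\ref{lem:move} with $t=c$.

Hence $|mb|<|ab|\le\lambda$. As $\theta(m,b)<\theta(c,b)$, \eqref{eq:mc} shows that $\theta(m,b)<\pi/2+\eps$. Lemma~\ref{lem:move} with $t=m$ now gives $|am|>\lambda$. So $v_av_m$ is strictly the longest side of the triangle $v_av_mv_b$, and (ii) follows.
\end{proof}

\section{Candidate diagonals}
\label{sec:candidates}

We return to the original labels. Take two different arcs $A$ and $B$, with $A$ having the smaller indices, and a parity $p\in\{0,1\}$. Let $X$ be the set of vertices of parity $p$ in $A$, and let $Y$ be the set of vertices of parity $1-p$ in $B$. If both sets are non-empty, we define nine \emph{anchor maps} from $Y$ to $X$:
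\begin{itemize}
\item $\nu(b)$ is the vertex of $X$ nearest to $b$, with ties broken toward the smaller index;
\item for $k=0,\ldots,7$, $\rho_k(b)$ is the largest $x\in X$ with $\theta(x,b)\le k\pi/4$, or the smallest element of $X$ if there is no such $x$.
\end{itemize}
A diagonal is a \emph{candidate} if, for some choice of $A$, $B$ and $p$, it has the form $(f(b)+\delta,b)$, where $f$ is an anchor map, $b\in Y$, $\delta\in\{-2,0,2\}$ and $f(b)+\delta\in X$.

\begin{lemma}
\label{lem:candidates}
Every diagonal of $M$ is a candidate.
\end{lemma}
\begin{proof}
Let $(a,b)$ be a diagonal of $M$ with $a<b$. By~\eqref{eq:arcs} and parity, $a\in X$ and $b\in Y$ for a suitable choice of $A$, $B$ and $p$. In case (i) of Lemma~\ref{lem:locate}, the vertex $c$ is $\nu(b)$, and we are done. In case (ii), write $\{a,m\}=\{x,x+2\}$. By Lemma~\ref{lem:angles}, $\theta(x+2,b)-\theta(x,b)>\pi/3$, so there is $k\in\{0,\ldots,7\}$ with $\theta(x,b)\le k\pi/4<\theta(x+2,b)$. Since $\theta(\cdot,b)$ is increasing on $X$, we have $\rho_k(b)=x$, and so $a-\rho_k(b)\in\{0,2\}$.
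\end{proof}

To compute $\nu$ we use the following result of~\cite{SMAWK}. A matrix $D$ is \emph{totally monotone} if, for all rows $u<u'$ and columns $x<x'$, the inequality $D[u,x]>D[u,x']$ implies $D[u',x]>D[u',x']$. If such a matrix has $r$ rows and $s$ columns, and each entry can be evaluated in constant time, then the leftmost minima of all rows can be found in $O(r+s)$ time.

\begin{lemma}
\label{lem:anchors}
Each anchor map is non-increasing, and can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
For $x<x'$ in $X$ and $b<b'$ in $Y$, the segments $v_xv_b$ and $v_{x'}v_{b'}$ cross. The triangle inequality gives $|xb|+|x'b'|>|xb'|+|x'b|$, so
\[
|xb'|>|x'b'|\quad\text{implies}\quad|xb|>|x'b| .
\]
This excludes having both $\nu(b)=x$ and $\nu(b')=x'$, and hence $\nu$ is non-increasing. It also shows that the matrix of distances, with rows $Y$ in decreasing order and columns $X$ in increasing order, is totally monotone. The values of $\nu$ are the positions of its leftmost row minima.

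By Lemma~\ref{lem:angles}, $\theta(x,b)$ increases in both $x\in X$ and $b\in Y$. Thus $\rho_k$ is non-increasing, and it is found by one forward scan of $Y$ accompanied by one backward scan of $X$.
\end{proof}

The \emph{type} of an interval $[i,j]$ of even size is the parity of $i$. A \emph{chain} is a strictly increasing sequence, with respect to inclusion, of such intervals, all of the same type.

\begin{lemma}
\label{lem:chains}
In $O(n)$ time we can construct $O(1)$ chains, each of length at most $n$, whose members are exactly the sides of the candidates.
\end{lemma}
\begin{proof}
The arcs are found by one scan of the polygon. There are $O(1)$ choices of $A$, $B$, $p$, $f$ and $\delta$. Fix one, and list its candidates $(a,b)$ by increasing $b$. By Lemma~\ref{lem:anchors}, $a$ never increases along the list. So the sides $[a,b]$ form a chain of type $p$, and the sides $[b,a]$, in reverse order, form a chain of type $1-p$.
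\end{proof}

From now on, a \emph{member} is a member of one of these chains. An interval that occurs in several chains is regarded as a separate member of each. There are $O(n)$ members in total.

\section{Matchings with a single cascade}
\label{sec:single}

In this section we adapt the one-cascade recurrence of~\cite{SS} so that it has only one state per member.

The edges of type $p$, that is, the edges $(i,i+1)$ with $i$ of parity $p$, form a matching of $P$. If $Z\subseteq P$ is a union of such edges, let $e_p(Z)$ be the largest of their lengths, with $e_p(\emptyset)=0$. Note that every interval of type $p$ is such a union. We will only evaluate $e_p$ on unions of at most three intervals. This takes constant time after $O(n)$ preprocessing, by applying a range maximum data structure~\cite{BF} to the array of lengths of the edges of type $p$.

For a member $I=[i,j]$, let $I^\circ=[i+1,j-1]$, which is an interval of the opposite type, and let $I^-$ be the predecessor of $I$ in its chain. For a chain $\C$, let $\ins_\C(I)$ be the largest member of $\C$ contained in $I^\circ$, and let $\out_\C(I)$ be the largest member of $\C$ disjoint from $I$. Any of the last three may be undefined. As $I$ runs through a chain, $I^\circ$ grows and $P\setminus I$ shrinks, so $\ins_\C(I)$ and $\out_\C(I)$ each move through $\C$ in one direction. Hence all these values can be tabulated in $O(n)$ time, by two scans for each ordered pair of chains.

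For a member $I=[i,j]$ of type $p$ we define
\begin{numcases}{S(I)=\min}
\max\{|ij|,\ e_{1-p}(I^\circ)\}\label{eq:sa}\\
\max\{|ij|,\ S(J),\ e_{1-p}(I^\circ\setminus J)\}\label{eq:sb}\\
\max\{S(I^-),\ e_p(I\setminus I^-)\}.\label{eq:sc}
\end{numcases}
Here~\eqref{eq:sb} stands for one term for each chain $\C$ of type $1-p$, with $J=\ins_\C(I)$, and terms that refer to an undefined member are omitted. Each $S(I)$ is a minimum of $O(1)$ terms that involve only smaller members. After bucket sorting the members by size, we compute all values of $S$ in $O(n)$ time.

\begin{lemma}
\label{lem:sound}
For every member $I$ there is a matching of $I$ of value $S(I)$, and given the table $S$ it can be constructed in $O(|I|)$ time.
\end{lemma}
\begin{proof}
We use induction on $|I|$, and follow a term that attains the minimum. For~\eqref{eq:sa}, take $(i,j)$ and match $I^\circ$ by edges. For~\eqref{eq:sb}, take $(i,j)$ and the matching of $J$, and match $I^\circ\setminus J$ by edges. For~\eqref{eq:sc}, take the matching of $I^-$ and match $I\setminus I^-$ by edges. No crossings arise, and every step outputs at least one pair.
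\end{proof}

The purpose of~\eqref{eq:sc} is to make it harmless to replace a member by a larger one from the same chain.

\begin{lemma}
\label{lem:grow}
Let $J\subseteq J'$ be members of the same chain of type $p$, and let $Z\supseteq J'$ be a union of edges of type $p$. Then
\[
\max\{S(J'),\ e_p(Z\setminus J')\}\le\max\{S(J),\ e_p(Z\setminus J)\}.
\]
\end{lemma}
\begin{proof}
Applying~\eqref{eq:sc} repeatedly gives $S(J')\le\max\{S(J),e_p(J'\setminus J)\}$. Both $J'\setminus J$ and $Z\setminus J'$ are subsets of $Z\setminus J$.
\end{proof}

\begin{lemma}
\label{lem:complete}
If a member $I$ is the far side of a diagonal of $M$, then $S(I)\le\lambda$.
\end{lemma}
\begin{proof}
Again we use induction on $|I|$. Let $I=[i,j]$ have type $p$. We have $|ij|\le\lambda$. If $M$ has no diagonal in $I^\circ$, it matches $I^\circ$ by edges of type $1-p$, and the term~\eqref{eq:sa} is at most $\lambda$.

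Otherwise, the far sides contained in $I^\circ$ are nested, and we let $J$ be the largest one. Then $M$ matches $I^\circ\setminus J$ by edges of type $1-p$, so $J$ has type $1-p$ and $e_{1-p}(I^\circ\setminus J)\le\lambda$. By Lemmas~\ref{lem:candidates} and~\ref{lem:chains}, $J$ belongs to some chain $\C$, and $S(J)\le\lambda$ by induction. Lemma~\ref{lem:grow}, with $J'=\ins_\C(I)$ and $Z=I^\circ$, shows that the term~\eqref{eq:sb} for $\C$ is at most $\lambda$.
\end{proof}

\section{Finding a bottleneck matching}
\label{sec:finding}

It remains to put together the cascades that meet at the root. For pairwise disjoint members $I_1,\ldots,I_r$ of the same type $p$, define
\[
\val(I_1,\ldots,I_r)=\max\bigl\{S(I_1),\ldots,S(I_r),\ e_p\bigl(P\setminus(I_1\cup\dots\cup I_r)\bigr)\bigr\}.
\]
By Lemma~\ref{lem:sound}, this is the value of a matching of $P$, so it is never less than $\lambda$.

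We cannot afford to try all triples of members. The next lemma shows that, once the three chains are chosen, one member determines the other two up to a choice between two options. Here $\C(L)$ denotes the chain of a member $L$.

\begin{lemma}
\label{lem:triple}
If some three pairwise disjoint members of the same type have $\val$ at most $\lambda$, then there are three such members $I,J,K$ with
\[
J=\out_{\C(J)}(I)\quad\text{and}\quad K\in\{\out_{\C(K)}(I),\ \out_{\C(K)}(J)\}.
\]
\end{lemma}
\begin{proof}
Among all such triples, take one of the largest total size. Let $L$ be any of its members, let $\C=\C(L)$, and let $L_1$ and $L_2$ be the other two. Both $\out_\C(L_1)$ and $\out_\C(L_2)$ are defined and contain $L$. They lie in the same chain, so the smaller of them, say $L'$, is disjoint from both $L_1$ and $L_2$. By Lemma~\ref{lem:grow} with $Z=P\setminus(L_1\cup L_2)$, replacing $L$ by $L'$ does not increase $\val$. By maximality, $L=L'$.

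Thus each member $L$ of the triple equals $\out_{\C(L)}$ of one of the other two. Call any member $J$, let $I$ be a member with $J=\out_{\C(J)}(I)$, and call the third one $K$.
\end{proof}

This leads to Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{Bottleneck matching in linear time}
\label{alg:main}
\begin{algorithmic}
\State Construct the chains, as in Section~\ref{sec:candidates}.
\State Preprocess $e_0$ and $e_1$, and tabulate $\ins$, $\out$ and $S$, as in Section~\ref{sec:single}.
\State $best\gets\min\{e_0(P),e_1(P)\}$
\For{all members $I$}
  \State $best\gets\min\{best,\val(I)\}$
  \For{all chains $\C,\C'$ of the same type as $I$ such that $J=\out_\C(I)$ is defined}
    \For{$K\in\{\out_{\C'}(I),\out_{\C'}(J)\}$}
      \If{$K$ is defined and disjoint from $I\cup J$}
        \State $best\gets\min\{best,\val(I,J,K)\}$
      \EndIf
    \EndFor
  \EndFor
\EndFor
\State \Return $best$
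\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Given the vertices of a convex polygon in cyclic order, Algorithm~\ref{alg:main} computes the value of a bottleneck matching in $O(n)$ time. A matching of that value can be constructed in $O(n)$ additional time.
\end{theorem}
\begin{proof}
The first two lines take $O(n)$ time, by Lemma~\ref{lem:chains} and Section~\ref{sec:single}. The outer loop is executed $O(n)$ times, and each execution takes constant time because there are $O(1)$ chains.

Every number examined by the algorithm is the value of a matching of $P$, so $best\ge\lambda$. If $M$ has no diagonals, it consists of all the edges of one type, and $best=\lambda$ from the start. Otherwise, consider the far sides of the one or three diagonals that bound the root. They are pairwise disjoint, and they are members by Lemmas~\ref{lem:candidates} and~\ref{lem:chains}. The gaps between them have even size and are matched by edges in $M$. Hence these far sides all have the same type $p$, and the remaining vertices are matched in $M$ by edges of type $p$. Together with Lemma~\ref{lem:complete}, this shows that $\val$ of these far sides is at most $\lambda$. If there is one far side, the algorithm examines it. If there are three, it examines a triple provided by Lemma~\ref{lem:triple}. In both cases $best=\lambda$.

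To obtain a matching, we apply Lemma~\ref{lem:sound} to the at most three members that attain $best$, and match the remaining vertices by edges of the corresponding type.
\end{proof}

The algorithm needs neither square roots nor trigonometric functions. Lengths are only compared, so their squares can be used instead. Polar angles are only compared with fixed directions, and the arcs may be defined by any fixed subdivision of the full angle into sectors of size at most $\eps$, in particular by one whose bounding directions have integer coordinates.

Finally, we consider inputs for which the cyclic order is not known. For the lower bound we use the connected components method of Ben-Or~\cite{BO}, and his estimate that a subset of $\mathbb{R}^m$ defined by $h$ polynomial inequalities of bounded degree has at most $2^{O(m+h)}$ connected components.

\begin{theorem}
\label{thm:unordered}
A bottleneck matching of $n$ points in convex position, given in arbitrary order, can be found in $O(n\log n)$ time. Every algebraic decision tree of bounded degree that decides whether $\lambda\le1$ for such inputs has depth $\Omega(n\log n)$.
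\end{theorem}
\begin{proof}
For the upper bound, we sort the points along their convex hull and apply Theorem~\ref{thm:main}.

For the lower bound, let $n=2m$ and $q(s)=(s,s^2)$. With $x\in\mathbb{R}^m$ we associate the points $q(3),q(6),\ldots,q(3m)$ and $q(x_1),\ldots,q(x_m)$. We call $x$ \emph{valid} if these points are distinct, in which case they are in convex position. The valid vectors form a dense open set. For a permutation $\sigma$ of $\{1,\ldots,m\}$, let
\[
U_\sigma=\{x:\ \|q(x_i)-q(3\sigma(i))\|\le1\text{ for all } i\},
\]
and let $U$ be the union of these sets. The sets $U_\sigma$ are closed and pairwise disjoint, and they have non-empty interiors. A valid $x$ has $\lambda\le1$ if and only if $x\in U$. Indeed, in a matching of value at most $1$ every fixed point is paired with some $q(x_i)$. Conversely, for $x\in U_\sigma$ the pairs given by $\sigma$ are consecutive on the parabola, so they do not cross.

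Consider a tree of depth $h$ that is correct on all valid inputs. Its tests are polynomials in $x$ of bounded degree, and we may discard those that vanish identically. In each $U_\sigma$, choose a valid $x^\sigma$ at which none of the remaining polynomials vanishes. The set $W$ of vectors that reach the same leaf as $x^\sigma$ is defined by at most $h$ strict inequalities. The open set $W\setminus U$ contains no valid vector, since the leaf is accepting, and so it is empty. Hence each connected component of $W$ lies in a single one of the sets $U_\sigma$, and at most $2^{O(m+h)}$ of the chosen vectors reach any one leaf. There are at most $3^h$ leaves, so $m!\le2^{O(m+h)}$, which gives $h=\Omega(n\log n)$.
\end{proof}

\end{document}
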